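\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact criteria for root systems]{Root System of a Locally Subordinate Perturbation of a Selfadjoint Operator: Exact Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T\phi_k=t_k\phi_k$, where $\{\phi_k\}$ is an orthonormal basis and $t_1<t_2<\dots\to\infty$. We prove that the root vectors of $T+B$ contain an unconditional basis for every $B$ with $\|B\phi_k\|\le\omega_k$ if and only if
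\[
\limsup_{n\to\infty}\ \min_{t_n<x<t_{n+1}}\ \sum_k\frac{\omega_k^2}{(x-t_k)^2}<1 .
\]
No regularity of the gaps is assumed, and the version for spectral projections allows arbitrary multiplicities. If $t_{k+1}-t_k\ge\kappa k^{\alpha-1}$, with no restriction on $\alpha$, it is enough that $\limsup k^{1-\alpha}\|B\phi_k\|<\kappa/\pi$, and the constant $1/\pi$ is best possible. We also give the exact condition for an unconditional basis with parentheses of bounded length.
\end{abstract}

\maketitle

\section{Statement of main results}

Throughout, $T$ is a selfadjoint operator in a separable complex Hilbert space $H$, and its spectrum is a sequence
\[
t_1<t_2<\dots,\qquad t_k\to\infty .
\]
The eigenprojections $P_k^0$ may have any dimension, finite or infinite. Fix unit vectors $\phi_k\in\ran P_k^0$. Given numbers $\omega_k>0$ with
\begin{equation}\label{sum}
\sum_{k=1}^\infty\frac{\omega_k^2}{1+t_k^2}<\infty ,
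\end{equation}
let $\cB(\omega)$ be the class of all $T$-bounded operators $B$ such that
\begin{equation}\label{class}
\|BP_k^0\|\le\omega_k\qquad\forall k .
\end{equation}
If the spectrum of $T$ is simple, this means $\|B\phi_k\|\le\omega_k$. Every closed $B$ with $\dom B\supseteq\dom T$ is $T$-bounded. Condition \eqref{sum} only says that every choice of the operators $BP_k^0$ subject to \eqref{class} defines a $T$-bounded operator.

For $B\in\cB(\omega)$ put
\[
L=T+B,\qquad R^0(z)=(z-T)^{-1},\qquad R(z)=(z-L)^{-1},
\]
\begin{equation}\label{Phi}
\Phi(z)=\sum_{k=1}^\infty\frac{\omega_k^2}{|z-t_k|^2}.
\end{equation}
Cauchy's inequality gives $\|BR^0(z)\|^2\le\Phi(z)$, as in \cite{AM2}. We have
\begin{equation}\label{res}
R(z)=R^0(z)G(z),\qquad G(z)=(I-BR^0(z))^{-1},
\end{equation}
whenever the last inverse exists. By dominated convergence $\Phi(z)\to0$ as $z\to\infty$ in any half-plane $\Re z\le x$. So $L$ is closed on $\dom T$, and the part of $\Sp L$ in such a half-plane is compact. If the line $\Re z=x$ does not meet $\Sp L$, let $Q(x)$ be the Riesz projection of $L$ for that part. Put $Q^0(x)=\sum_{t_k<x}P_k^0$.

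Call a real point $x\notin\Sp T$ an \emph{$(M,N)$-cut} if
\begin{equation}\label{cut}
\Phi(x)\le M^2\qquad\text{and}\qquad\|G(x+iy)\|\le N\quad\forall y\in\mathbb R .
\end{equation}
For instance, if $\Phi(x)\le q^2$ with $0<q<1$, then $x$ is a $(q,(1-q)^{-1})$-cut. Projections $P_j$ with $P_iP_j=0$ for $i\ne j$ form a \emph{Riesz system} if, for some $C$,
\begin{equation}\label{riesz}
f=\sum_jP_jf,\qquad C^{-2}\|f\|^2\le\sum_j\|P_jf\|^2\le C^2\|f\|^2\qquad\forall f\in H .
\end{equation}

\begin{proposition}\label{cuts}
Let $B\in\cB(\omega)$ and let $x_1<x_2<\dots\to\infty$ be $(M,N)$-cuts. Then
\[
P_1=Q(x_1),\qquad P_j=Q(x_j)-Q(x_{j-1}),\quad j\ge2,
\]
is a Riesz system. Moreover,
\begin{align}
\label{col}
\|(Q(x_j)-Q^0(x_j))P_m^0\|&\le\frac{C\omega_m}{|x_j-t_m|}\qquad\forall j,m,\\
\label{abs}
\sum_n\Big(\sum_j\|P_n^0P_jf\|\Big)^2&\le C^2\|f\|^2\qquad\forall f\in H .
\end{align}
The constant $C$ in \eqref{riesz}--\eqref{abs} depends only on $M$ and $N$.
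\end{proposition}

Nothing here has to be small, and the eigenvalues between two cuts may be placed arbitrarily. This leads to the main result.

\begin{theorem}\label{main}
{\rm(a)} Suppose that
\begin{equation}\label{crit}
\limsup_{n\to\infty}\ \min_{t_n<x<t_{n+1}}\Phi(x)<1 .
\end{equation}
Then there are $\ell\in\mathbb N$ and points $x_n\in(t_n,t_{n+1})$, $n\ge\ell$, with the following property. For every $B\in\cB(\omega)$ the lines $\Re z=x_n$ do not meet $\Sp L$, and there is a bounded and boundedly invertible $W$ such that
\[
WQ(x_\ell)W^{-1}=\sum_{k\le\ell}P_k^0,\qquad W\big(Q(x_n)-Q(x_{n-1})\big)W^{-1}=P_n^0\quad\forall n>\ell .
\]
In particular, if the spectrum of $T$ is simple, then $\Sp L$ is discrete and eventually simple, and $H$ has a Riesz basis of root vectors of $L$.

{\rm(b)} If \eqref{crit} fails, then for some $B\in\cB(\omega)$ the operator $L$ has a sequence of isolated, algebraically simple eigenvalues whose Riesz projections are unbounded in norm. No Schauder basis of $H$ consists of root vectors of this $L$.
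\end{theorem}

If boundedly many root vectors may be grouped together, the answer is given by the same function, evaluated off the real axis.

\begin{theorem}\label{blocks}
Let the spectrum of $T$ be simple.

{\rm(a)} Suppose that for some $p\in\mathbb N$
\begin{equation}\label{critp}
\limsup_{n\to\infty}\ \Phi\big(t_n+ip\,(t_{n+p}-t_n)\big)<1 .
\end{equation}
Then for every $B\in\cB(\omega)$ the operator $L$ has a Riesz system of spectral projections $P_j$, as in Proposition \ref{cuts}, with $\sup_j\dim P_j<\infty$.

{\rm(b)} If \eqref{critp} fails for every $p$, then for some $B\in\cB(\omega)$ there is no Riesz system of projections $P_j$ which commute with $R(z)$ and satisfy $\sup_j\dim P_j<\infty$.
\end{theorem}

For gaps with a power lower bound the two criteria give the following.

\begin{theorem}\label{power}
Let $\alpha\in\mathbb R$ and $\kappa>0$. For a $T$-bounded operator $B$ put
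\[
c(B)=\limsup_{k\to\infty}\frac{\|BP_k^0\|}{\kappa k^{\alpha-1}} .
\]

{\rm(a)} If $t_{k+1}-t_k\ge\kappa k^{\alpha-1}$ for all $k$ and $c(B)<1/\pi$, then the conclusion of Theorem \ref{main}{\rm(a)} holds for $T+B$.

{\rm(b)} If $\alpha\ge0$ and $t_{k+1}-t_k=\kappa k^{\alpha-1}$ for all $k$, then the conclusion of Theorem \ref{main}{\rm(b)} holds for some $B$ with $\|BP_k^0\|\le\kappa k^{\alpha-1}/\pi$ for all $k$.

{\rm(c)} If the spectrum of $T$ is simple, $t_{k+p_0}-t_k\ge\kappa k^{\alpha-1}$ for some $p_0$ and all $k$, and $c(B)<\infty$, then the conclusion of Theorem \ref{blocks}{\rm(a)} holds for $T+B$.
\end{theorem}

Adduci and Mityagin \cite{AM1}, \cite[Thm.~6]{AM2} proved Theorem \ref{power}(a) for simple spectrum, $\alpha>1/2$ and $c(B)=0$. They noted that $c(B)\le c^*$ suffices for an unspecified small $c^*$, and they built a counterexample from $2\times2$ blocks whose norm is at most half the gap. Their proof uses a weighted discrete Hilbert transform, which is unbounded for $\alpha\le1/2$.

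Shkalikov obtained unconditional bases, with and without parentheses, under local subordination for non-condensing spectra; see \cite{Sh1} and the survey \cite{Sh3}. Theorem \ref{power}(c) overlaps with those results and with \cite[Thm.~3]{AM2}, and is included to illustrate Theorem \ref{blocks}. If the operator norm of $B$ is controlled instead of \eqref{class}, the threshold is one half of the least gap; see \cite{AM1} and Motovilov and Shkalikov \cite{MoSh}.

The closest recent results are those of Mityagin and Siegl on form perturbations. They cover all $\alpha>0$ \cite{MS1}, irregular sequences \cite{MS2} and arbitrary multiplicities \cite{MS3}. They are sufficient conditions of $o(1)$ type on two-sided bounds for matrix elements, and we compare them with \eqref{crit} in Section \ref{forms}. To our knowledge, neither the criteria \eqref{crit}, \eqref{critp} nor the constant $1/\pi$ has appeared before. In our proofs the Hilbert transform is replaced by a maximal inequality for $G(z)$, Lemma \ref{maximal}.

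\section{Technical preliminaries}

Write $BP_m^0=\omega_mA_m$, so that $\|A_mf\|\le\|P_m^0f\|$. For $v\in\ell^2$ put
\[
K[v]f=\sum_mv_mA_mf,\qquad G[v]=(I-K[v])^{-1},
\]
the latter when it exists. Then $\|K[v]\|\le\|v\|$ and
\begin{equation}\label{ident}
G[v]-G[v']=G[v]\,K[v-v']\,G[v'] .
\end{equation}
Define $r(z)\in\ell^2$ by $r_m(z)=\omega_m/(z-t_m)$. We have
\[
\|r(z)\|^2=\Phi(z),\qquad BR^0(z)=K[r(z)],\qquad G(z)=G[r(z)] .
\]

An \emph{envelope} of a set $X\subset H$ is a countable family $(u_i)$ of finite \emph{size} $(\sum\|u_i\|^2)^{1/2}$ such that every element of $X$ has the form $\sum c_iu_i$ with $\sum|c_i|^2\le1$. In other words, $X$ lies in a Hilbert--Schmidt ellipsoid. In this case
\begin{equation}\label{env}
\sum_n\sup_{g\in X}\|P_n^0g\|^2\le\sum_n\sum_i\|P_n^0u_i\|^2=\sum_i\|u_i\|^2 .
\end{equation}
A family $\cF$ of operators is \emph{$C$-dominated} if for each $f$ the set $\cF f$ has an envelope of size at most $C\|f\|$. Its members then have norm at most $C$. We will use three simple facts.
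\begin{enumerate}
\item A single operator $F$ is $\|F\|$-dominated.
\item A union of $\nu$ families, each $C$-dominated, is $\sqrt\nu\,C$-dominated: join the envelopes.
\item If $\cF_l$ is $C_l$-dominated, $C_l>0$, and $C=\sum C_l<\infty$, then the family of all sums $\sum F_l$, $F_l\in\cF_l$, is $C$-dominated: multiply the $l$-th envelope by $(C/C_l)^{1/2}$ before joining.
\end{enumerate}

\begin{lemma}\label{product}
{\rm(a)} Let $F_\lambda$, $F'_\lambda$ be bounded operators and let $v^\lambda\in\ell^2$, $\|v^\lambda\|\le\rho$. Suppose that $\{F'_\lambda\}$ is $C'$-dominated and that, for each $m$, the family $\{F_\lambda:v^\lambda_m\ne0\}$ is $C$-dominated. Then $\{F_\lambda K[v^\lambda]F'_\lambda\}$ is $\rho\,CC'$-dominated.

{\rm(b)} If $\cF$ is $C$-dominated, then for every $d\ge0$
\[
\sum_{n,m_1,\dots,m_d}\ \sup_{F_0,\dots,F_d\in\cF}\|P_n^0F_0A_{m_1}F_1\cdots A_{m_d}F_df\|^2\le C^{2d+2}\|f\|^2 .
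\]
\end{lemma}

\begin{proof}
Let $X$ have an envelope $(u_i)$ of size $s$, and let the families $\cF_m$ be $C$-dominated. Choose an envelope $(u_l^{m,i})_l$ of $\cF_mA_mu_i$ of size at most $C\|P_m^0u_i\|$. For $F\in\cF_m$,
\[
FA_m\sum_ic_iu_i=\sum_{i,l}c_i\,c^i_l\,u_l^{m,i},\qquad\sum_l|c^i_l|^2\le1\quad\forall i .
\]
So $(u_l^{m,i})_{i,l}$ is an envelope of $\cF_mA_mX$. Its size $s_m$ satisfies
\begin{equation}\label{step}
\sum_ms_m^2\le C^2\sum_{m,i}\|P_m^0u_i\|^2=C^2s^2 .
\end{equation}
Iterating \eqref{step} and then applying \eqref{env} gives (b). For (a) take $X=\{F'_\lambda f\}$ and $\cF_m=\{F_\lambda:v_m^\lambda\ne0\}$. The vector $F_\lambda K[v^\lambda]F'_\lambda f$ is a sum of terms $v^\lambda_mg_m$ with $g_m\in\cF_mA_mX$. Hence $(\rho\,u_l^{m,i})_{m,i,l}$ is an envelope of all these vectors.
\end{proof}

\begin{lemma}\label{neumann}
Suppose $\{G[v]:v\in V\}$ is $C$-dominated. Then $G[v+e]$ exists for $v\in V$, $\|e\|\le1/(2C)$, and these operators form a $2C$-dominated family.
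\end{lemma}

\begin{proof}
We have $G[v+e]=\sum_{l\ge0}(G[v]K[e])^lG[v]$. By Lemma \ref{product}(a) and induction, the terms with index $l$ form a $2^{-l}C$-dominated family.
\end{proof}

\begin{lemma}\label{geom}
{\rm(a)} If $0\le y\le y'$ and $x+iy\notin\Sp T$, then
\[
\|r(x+iy)-r(x+iy')\|^2\le\Phi(x+iy)-\Phi(x+iy') .
\]

{\rm(b)} For $a\ge1$ and $M,\delta>0$ there is $\nu=\nu(a,M,\delta)$ such that, for every real $t$, the set
\[
\{w:\ 0<|w-t|\le a\Im w,\ \Phi(w)\le M^2\}
\]
is a union of $\nu$ subsets whose images under $r$ have diameter at most $\delta$.
\end{lemma}

\begin{proof}
Part (a) holds in each coordinate, because $(y'-y)^2\le y'^2-y^2$.

For (b) write $w=t+y(s+i)$ with $y>0$, $s$ real and $|s+i|\le a$. The numbers $|w-t_m|$ and $|t+iy-t_m|$ are at least $y$ and differ by at most $ay$. So each is at most $1+a$ times the other, and $\Phi(t+iy)\le(1+a)^2M^2$. If $w'=t+y'(s'+i)$ is another point of the set, then $|w-w'|\le a|y-y'|+y|s-s'|$. Therefore
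\[
|r_m(w)-r_m(w')|\le a(1+a)^2|r_m(t+iy)-r_m(t+iy')|+|s-s'|\,|r_m(w')| ,
\]
and by (a)
\[
\|r(w)-r(w')\|\le a(1+a)^2|\Phi(t+iy)-\Phi(t+iy')|^{1/2}+M|s-s'| .
\]
The pair $(s,\Phi(t+iy))$ lies in $[-a,a]\times[0,(1+a)^2M^2]$. It remains to divide this rectangle into sufficiently small cells.
\end{proof}

The next lemma is the maximal inequality. For $M<1$ it follows at once from the Neumann series. For large $M$ we use up the bound on $\Phi$ in small portions, in the spirit of the extrapolation method for Carleson measures \cite{LM}.

\begin{lemma}\label{maximal}
If $E$ is a set of $(M,N)$-cuts, then $\{G(z):\Re z\in E\}$ is $C_0$-dominated, where $C_0$ depends only on $M$ and $N$.
\end{lemma}

\begin{proof}
We may assume $M,N\ge1$. By symmetry it is enough to treat $Z=\{z:\Re z\in E,\ \Im z\ge0\}$. Put
\[
\delta=\frac1{6N},\qquad a=\frac M\delta,\qquad J=\lceil a^2\rceil .
\]
On an upward vertical ray starting in $Z$, the function $\Phi$ decreases continuously to $0$. For $z\in Z$ and $1\le j\le J$ let $w_j(z)$ be the point of the ray from $z$ at which $\Phi$ equals $(j/J)\Phi(z)$. Put $r^{(j)}(z)=r(w_j(z))$ and $r^{(0)}(z)=0$. Then $r^{(J)}=r$. By \eqref{cut} and Lemma \ref{geom}(a),
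\[
\|G[r^{(j)}(z)]\|\le N,\qquad\|r^{(j+1)}(z)-r^{(j)}(z)\|\le\delta .
\]
We prove the following by descending induction on $j$:
\begin{quote}
there is $D_j=D_j(M,N)$ such that $\{G(z):z\in Z'\}$ is $D_j$-dominated whenever $Z'\subset Z$ and $r^{(j)}(Z')$ has diameter at most $\delta$.
\end{quote}
The case $j=0$ gives the lemma. For $j=J$, Lemma \ref{neumann} with a one-point set $V$ gives $D_J=2N$.

Let $j<J$, let $Z'$ be as stated, and fix $z_0\in Z'$. For $z\in Z'$ write $w=w_{j+1}(z)$ and define
\[
s_m(z)=\begin{cases}r_m(z)-r_m(w),&|w-t_m|\le a\Im w,\\0,&\text{otherwise},\end{cases}
\qquad v(z)=r(z)-s(z).
\]
Lemma \ref{geom}(a) gives $\|s(z)\|\le M$. If $|w-t_m|>a\Im w$, then
\[
|r_m(z)-r_m(w)|=|r_m(z)|\frac{|z-w|}{|w-t_m|}\le\frac{|r_m(z)|}a .
\]
Hence $\|v(z)-r^{(j+1)}(z)\|\le M/a=\delta$, and so
\[
\|v(z)-r^{(j)}(z_0)\|\le3\delta=\frac1{2N}.
\]
By Lemma \ref{neumann} the family $\{G[v(z)]:z\in Z'\}$ is $2N$-dominated.

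Now fix $m$. By Lemma \ref{geom}(b) with $t=t_m$, the set $\{z\in Z':s_m(z)\ne0\}$ is a union of $\nu=\nu(a,M,\delta)$ sets whose images under $r^{(j+1)}$ have diameter at most $\delta$. By the induction hypothesis, the operators $G(z)$ with $z$ in this set are $\sqrt\nu D_{j+1}$-dominated. Since
\[
G(z)=G[v(z)]+G(z)K[s(z)]G[v(z)],
\]
Lemma \ref{product}(a) shows that we can take $D_j=2N(1+M\sqrt\nu D_{j+1})$.
\end{proof}

Eigenvalues of $T$ may lie extremely close to a cut. So we need the cancellation between the upper and lower halves of a contour. For a continuous scalar or $H$-valued function $F$ on a segment $S=\{x+iy:|y|\le h\}$ put
\[
\|F\|_S=\max_S\|F\|+\int_0^h\|F(x+iy)-F(x-iy)\|\frac{dy}y .
\]
For scalar $\theta$ we have $\|\theta F\|_S\le\|\theta\|_S\|F\|_S$. Also, for real $t\ne x$,
\begin{equation}\label{pi}
\int_0^\infty\Big|\frac1{x+iy-t}-\frac1{x-iy-t}\Big|\frac{dy}y=\int_0^\infty\frac{2\,dy}{(x-t)^2+y^2}=\frac\pi{|x-t|}.
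\end{equation}

\begin{lemma}\label{segment}
For real $t,t'\ne x$,
\[
\frac1{2\pi}\Big\|\int_S\frac{F(z)\,dz}{(z-t)(z-t')}\Big\|\le\frac{3\|F\|_S}{\max(|x-t|,|x-t'|)} .
\]
\end{lemma}

\begin{proof}
Let $|x-t|\ge|x-t'|$, and put $F_1(z)=F(z)/(z-t)$ and $\sigma=x-t'$. By \eqref{pi}, $\|F_1\|_S\le(1+\pi)\|F\|_S/|x-t|$. Up to a unimodular factor the integral equals
\[
\int_0^h\Big(\frac{F_1(x+iy)-F_1(x-iy)}{\sigma+iy}+\frac{2\sigma F_1(x-iy)}{\sigma^2+y^2}\Big)dy .
\]
Its norm is at most $\pi\|F_1\|_S$, and $(1+\pi)/2<3$.
\end{proof}

\begin{lemma}\label{majorant}
Let $\{G[v]:v\in V\}$ be $C$-dominated, and let $M>0$, $f\in H$. There are numbers $b_{nm}\ge0$ with
\[
\Big(\sum_{n,m}b_{nm}^2\Big)^{1/2}\le(C^2+2\pi MC^3)\|f\|
\]
and with the following two properties.

{\rm(a)} $\|P_n^0G[v]A_mG[v']f\|\le b_{nm}$ for all $v,v'\in V$.

{\rm(b)} Let $S$ be any segment as above with $\Phi(x)\le M^2$ and $r(S)\subset V$. Let $v:S\to V$ be continuous, with $|v_l(z)-v_l(\bar z)|\le|r_l(z)-r_l(\bar z)|$ for all $l$ and $z$. Then
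\[
\|P_n^0G(\cdot)A_mG[v(\cdot)]f\|_S\le b_{nm}.
\]
\end{lemma}

\begin{proof}
Take suprema over $F_0,F_1,F_2\in\{G[v]:v\in V\}$, and put
\[
c_{nm}=\sup\|P_n^0F_0A_mF_1f\|,\qquad c_{nlm}=\sup\|P_n^0F_0A_lF_1A_mF_2f\|,
\]
\[
b_{nm}=c_{nm}+\pi M\Big(\sum_lc_{nlm}^2\Big)^{1/2}+\pi M\Big(\sum_lc_{nml}^2\Big)^{1/2}.
\]
Lemma \ref{product}(b) gives the bound on $\sum b_{nm}^2$, and (a) is clear. If $F$ is the function in (b), then by \eqref{ident}
\[
\|F(z)-F(\bar z)\|\le\sum_l|r_l(z)-r_l(\bar z)|\,(c_{nlm}+c_{nml}).
\]
By \eqref{pi}, $\|F\|_S\le c_{nm}+\pi\sum_l|r_l(x)|(c_{nlm}+c_{nml})$. This is at most $b_{nm}$, because $\|r(x)\|\le M$.
\end{proof}

\section{Proof of Proposition \ref{cuts}}

\begin{proof}
We may assume $M\ge1$ and $N\ge2$. Choose $x_0<\min(x_1,t_1)$ so that $\Phi\le1/4$ in the half-plane $\Re z\le x_0$. Then $x_0$ is also an $(M,N)$-cut, and $Q(x_0)=0$. Let $E=\{x_0,x_1,\dots\}$, take $C_0\ge1$ from Lemma \ref{maximal}, and put
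\[
\rho=\frac1{2C_0},\qquad V=\{r(z)+e:\ \Re z\in E,\ \|e\|\le\rho\}.
\]
The set $V$ contains $0$, since $r(x_0+iy)\to0$ as $y\to\infty$. By Lemma \ref{neumann} the family $\{G[v]:v\in V\}$ is $2C_0$-dominated. For a given $f$, let $b_{nm}$ be the numbers from Lemma \ref{majorant}.

\emph{Step 1: proof of \eqref{col}.} If $f\in\ran P_m^0$, then
\[
P_n^0(R(z)-R^0(z))f=\frac{\omega_mP_n^0G(z)A_mf}{(z-t_n)(z-t_m)} .
\]
This is $O(|z|^{-2})$ as $z\to\infty$ with $\Re z\le x_j$. So $2\pi i\,P_n^0(Q(x_j)-Q^0(x_j))f$ is its integral over the line $\Re z=x_j$. Apply Lemma \ref{segment} and Lemma \ref{majorant}(b) with $v\equiv0$, and let $h\to\infty$. We get
\[
\|P_n^0(Q(x_j)-Q^0(x_j))f\|\le\frac{3\omega_mb_{nm}}{|x_j-t_m|}.
\]
Squaring and summing over $n$ gives \eqref{col}.

\emph{Step 2: contours.} Put $a=M/\rho\ge1$. For $j\ge1$ put $d_j=x_j-x_{j-1}$, $h_j=ad_j$,
\[
\Pi_j=\{x+iy:\ x_{j-1}\le x\le x_j,\ |y|\le h_j\},\qquad\Gamma_j=\partial\Pi_j,\qquad\zeta_j=x_j+ih_j .
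\]
If $x_{j-1}\le x\le x_j$ and $|y|\ge h_j$, then
\[
|r_m(x+iy)-r_m(x_j+iy)|\le|r_m(x_j+iy)|/a ,
\]
so $r(x+iy)\in V$ and $x+iy\notin\Sp L$. Thus $r(\Gamma_j)\subset V$, and by \eqref{res}
\begin{equation}\label{PnPj}
P_n^0P_jf=\frac1{2\pi i}\int_{\Gamma_j}\frac{P_n^0G(z)f}{z-t_n}\,dz .
\end{equation}

Put $e_m^j=|r_m(x_j)-r_m(x_{j-1})|$. Suppose $t_m\notin[x_{j-1},x_j]$. Let $x$ be the endpoint nearer to $t_m$, and let $\sigma=|x-t_m|$. For $z\in\Pi_j$ we have $|z-t_m|\ge(\sigma+|z-x|)/2$ and $|z-x|\le(1+a)d_j$. Therefore
\begin{equation}\label{osc}
\begin{split}
|r_m(z)-r_m(x)|&\le\frac{2\omega_m|z-x|}{\sigma(\sigma+|z-x|)}\\
&\le\frac{2(1+a)\omega_md_j}{\sigma(\sigma+d_j)}=2(1+a)e_m^j .
\end{split}
\end{equation}

\emph{Step 3: indices attached to a contour.} Put $\eps=\rho/(4\sqrt2(1+a))$. Let $\cN_j$ be the set of those $m$ for which one of the following holds:
\begin{enumerate}
\item $x_{j-1}<t_m<x_j$;
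\item $t_m<x_{j-1}$ and $\sum_{l\le m}(e_l^j)^2>\eps^2$;
\item $t_m>x_j$ and $\sum_{l\ge m}(e_l^j)^2>\eps^2$.
\end{enumerate}
This set is finite, and
\begin{equation}\label{far}
\sum_{m\notin\cN_j}(e_m^j)^2\le2\eps^2 .
\end{equation}
We claim that each $m$ belongs to at most $\nu_0=1+2M^2/\eps^2$ of the sets $\cN_j$. Let $x_{k-1}<t_m<x_k$. For $l\le m$ the sum $\sum_{j>k}e_l^j$ telescopes to $r_l(x_k)$. Hence
\[
\sum_{j>k}\sum_{l\le m}(e_l^j)^2\le\Phi(x_k)\le M^2 ,
\]
and at most $M^2/\eps^2$ indices $j>k$ have $m\in\cN_j$. For $l\ge m$ we have $\sum_{j<k}e_l^j\le|r_l(x_{k-1})|$, which gives the same bound for the indices $j<k$. This proves the claim.

\emph{Step 4: proof of \eqref{abs}.} Define
\[
v_m^j(z)=\begin{cases}r_m(\zeta_j),&m\in\cN_j,\\r_m(z),&m\notin\cN_j .\end{cases}
\]
The $\ell^2$-valued function $v^j$ is analytic near $\Pi_j$. By \eqref{osc} and \eqref{far},
\[
\|v^j(z)-r(\zeta_j)\|\le4(1+a)\sqrt2\,\eps=\rho,\qquad z\in\Pi_j .
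\]
So $v^j(\Pi_j)\subset V$, and $G_j(z)=G[v^j(z)]$ is analytic near $\Pi_j$. On $\Gamma_j$, \eqref{ident} gives
\[
G(z)=G_j(z)+\sum_{m\in\cN_j}\frac{\omega_m\theta_{jm}(z)}{z-t_m}\,G(z)A_mG_j(z),\qquad\theta_{jm}(z)=\frac{\zeta_j-z}{\zeta_j-t_m}.
\]
Insert this in \eqref{PnPj}. The first term contributes $P_n^0G_j(t_n)f$ for the one $j$ with $t_n\in\Pi_j$, and $0$ for all other $j$. Hence, with $c_n=\sup_{v\in V}\|P_n^0G[v]f\|$,
\begin{equation}\label{split}
\sum_j\|P_n^0P_jf\|\le c_n+\sum_j\sum_{m\in\cN_j}\omega_m\|Y_{jnm}\|,
\end{equation}
where
\[
Y_{jnm}=\frac1{2\pi i}\int_{\Gamma_j}\frac{\theta_{jm}(z)\,P_n^0G(z)A_mG_j(z)f}{(z-t_n)(z-t_m)}\,dz .
\]

Let $\xi_n$ be a point of $E$ nearest to $t_n$. For every $x\in E$,
\begin{equation}\label{near}
|\xi_n-t_m|\le2|x-t_n|+|x-t_m|\le3\max(|x-t_n|,|x-t_m|).
\end{equation}
On $\Gamma_j$ we have $|\theta_{jm}|\le3$ and $|\theta_{jm}'|\le1/h_j$. So $\|\theta_{jm}\|_S\le5$ on each vertical side $S$. By Lemmas \ref{segment} and \ref{majorant}(b) and by \eqref{near}, such a side contributes at most $45\,b_{nm}/|\xi_n-t_m|$ to $\|Y_{jnm}\|$.

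A horizontal side has length at most $h_j$. On it $|z-t|\ge h_j$ and $|z-t|\ge|x_j-t|/2$ for all real $t$. So \eqref{near} gives $|z-t_n||z-t_m|\ge h_j|\xi_n-t_m|/6$ there. By Lemma \ref{majorant}(a), such a side contributes at most $3\,b_{nm}/|\xi_n-t_m|$.

Now \eqref{split} and Step 3 yield
\[
\sum_j\|P_n^0P_jf\|\le c_n+96\,\nu_0\sum_m|r_m(\xi_n)|\,b_{nm}\le c_n+96\,\nu_0M\Big(\sum_mb_{nm}^2\Big)^{1/2}.
\]
By \eqref{env}, $\sum c_n^2\le4C_0^2\|f\|^2$. This proves \eqref{abs}.

\emph{Step 5: the Riesz property.} The $P_j$ are Riesz projections for disjoint sets, so $P_iP_j=0$ for $i\ne j$. By \eqref{abs}, every operator $U=\sum_{j\le J}\pm P_j$ has norm at most $C$. In particular $\|Q(x_J)\|\le C$. By \eqref{col}, $Q(x_J)f\to f$ for every eigenvector $f$ of $T$, and hence for every $f\in H$. Since $U^2=Q(x_J)$,
\[
C^{-2}\|Q(x_J)f\|^2\le\|Uf\|^2\le C^2\|f\|^2 .
\]
The average of $\|Uf\|^2$ over all choices of signs is $\sum_{j\le J}\|P_jf\|^2$. Letting $J\to\infty$ we obtain \eqref{riesz}.
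\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of part {\rm(a)}]
Choose $q\in(0,1)$, $\ell$, and points $x_n\in(t_n,t_{n+1})$ with $\Phi(x_n)\le q^2$ for $n\ge\ell$. They are $(q,(1-q)^{-1})$-cuts for every $B\in\cB(\omega)$. By Proposition \ref{cuts}, the projections $P_\ell=Q(x_\ell)$ and $P_n=Q(x_n)-Q(x_{n-1})$, $n>\ell$, form a Riesz system.

Replace $B$ by $sB$, $0\le s\le1$. Each $Q(x_n)$ is an integral over the boundary of a fixed large half-disc, and $\Phi\le q^2$ on that boundary. So the projections $P_n$ are norm continuous in $s$, and their dimensions do not depend on $s$. Hence there are unitary maps $U_\ell:\ran P_\ell\to\ran Q^0(x_\ell)$ and $U_n:\ran P_n\to\ran P_n^0$, $n>\ell$. By \eqref{riesz} the operator $W=\sum_{n\ge\ell}U_nP_n$ is bounded and bounded below. Its range contains every eigenspace of $T$, so it is invertible. It intertwines the projections as required.

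If the spectrum of $T$ is simple, then $R(z)$ is compact by \eqref{res}. The eigenvectors $W^{-1}\phi_n$, $n>\ell$, together with a Jordan basis of $L$ in $\ran P_\ell$, form a Riesz basis.
\end{proof}

Our counterexamples are orthogonal sums of finite matrices, as in \cite{AM1,AM2}. Here, however, the perturbing matrices have rank one and may be of any size. A \emph{block} consists of a finite set $F\subset\mathbb N$ and two vectors
\[
w=\sum_{m\in F}w_m\phi_m,\qquad u=\sum_{m\in F}u_m\phi_m
\]
with real coordinates, such that $|w_m|\le\omega_m$ and $\|u\|\le1$. On $H_F=\operatorname{span}\{\phi_m:m\in F\}$ put
\[
L_F(s)=T+s\langle\,\cdot\,,w\rangle u,\qquad0\le s\le1 .
\]

\begin{lemma}\label{glue}
Let $(F_i,w^i,u^i)$, $i\in\mathbb N$, be blocks with disjoint sets $F_i$, and let $0<s_i^0<1$. There are $s_i\in(s_i^0,1)$ such that the eigenvalues of each $L_{F_i}(s_i)$ are algebraically simple, differ from all $t_m$ with $m\notin F_i$, and differ from the eigenvalues of all the other operators $L_{F_k}(s_k)$.
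\end{lemma}

\begin{proof}
The characteristic polynomial of $L_F(s)$ is
\begin{equation}\label{char}
\Big(1-s\sum_{m\in F}\frac{w_mu_m}{z-t_m}\Big)\prod_{m\in F}(z-t_m).
\end{equation}
Its discriminant is a polynomial in $s$ which is not zero at $s=0$. A point $z\notin\{t_m:m\in F\}$ is a root of \eqref{char} for at most one $s$. Choose the $s_i$ one after another. At step $i$, the eigenvalues of the earlier blocks lie outside $\{t_m:m\in F_i\}$ by construction. So only countably many values of $s_i$ are forbidden.
\end{proof}

With these $s_i$ define, on $\dom T$,
\begin{equation}\label{B}
B=\sum_is_i\langle\,\cdot\,,w^i\rangle u^i\in\cB(\omega).
\end{equation}
This operator is closable, so it may also be taken closed. The operator $L$ is the orthogonal sum of the $L_{F_i}(s_i)$ and a part of $T$. It has compact resolvent on the closed span of all the $\phi_m$, and it equals $T$ on the orthogonal complement. So all points of $\Sp L$ are isolated.

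\begin{proof}[Proof of part {\rm(b)}]
Let $\eps\in(0,1)$ and $n_0\in\mathbb N$. The terms of $\Phi(x)$ with $m\le n_0$ tend to $0$ as $x\to\infty$, and the tails of the series tend to $0$ uniformly on each fixed gap. Since \eqref{crit} fails, there are $n>n_0$ and a finite set $F\subset(n_0,\infty)$, containing $n$ and $n+1$, such that
\[
\sum_{m\in F}\frac{\omega_m^2}{(x-t_m)^2}\ge1-\eps,\qquad t_n<x<t_{n+1}.
\]
Put $w_m=\theta\omega_m$ for $m\in F$, with $\theta\in(0,1]$ chosen so that the minimum of
\[
\Psi(x)=\sum_{m\in F}\frac{w_m^2}{(x-t_m)^2}
\]
on $(t_n,t_{n+1})$ is exactly $1-\eps$. Let it be attained at $\xi$.

On this interval $\Psi$ and $\Psi''$ are strictly convex, and $\Psi\to\infty$ at both ends. By convexity, on at least one side of $\xi$ the function $\Psi''$ increases with the distance from $\xi$. Let $\lambda$ be the point on that side where $\Psi(\lambda)=1$. Then
\begin{equation}\label{conv}
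0<\Psi'(\lambda)^2=2\int_\xi^\lambda\Psi''\Psi'\,dx\le2\eps\,\Psi''(\lambda).
\end{equation}

Put $u=R^0(\lambda)w$ and $\psi=R^0(\lambda)u$. Then
\[
\|u\|^2=\langle\psi,w\rangle=\Psi(\lambda)=1,\qquad\langle\psi,u\rangle=-\tfrac12\Psi'(\lambda),\qquad\|\psi\|^2=\tfrac16\Psi''(\lambda).
\]
So $(F,w,u)$ is a block, $L_F(1)\psi=\lambda\psi$, and $L_F(1)^*u=\lambda u$. For $s=1$ the derivative of the first factor of \eqref{char} at $\lambda$ is $\langle\psi,u\rangle\ne0$. Thus $\lambda$ is algebraically simple. Its Riesz projection is $P=\langle\,\cdot\,,u\rangle\psi/\langle\psi,u\rangle$, and by \eqref{conv}
\[
\|P\|^2=\frac{2\Psi''(\lambda)}{3\Psi'(\lambda)^2}\ge\frac1{3\eps}.
\]
By continuity, for all $s$ close to $1$ the operator $L_F(s)$ has a simple eigenvalue outside $\Sp T$ whose projection has norm at least $(4\eps)^{-1/2}$.

Do this for a sequence $\eps_i\to0$, with disjoint sets $F_i$, and define $B$ by Lemma \ref{glue} and \eqref{B}. The eigenvalues just found are isolated and algebraically simple for $L$, and their projections are unbounded. Each of these projections annihilates the root vectors of all other eigenvalues. If a Schauder basis consisted of root vectors, they would therefore be among its coordinate projections. That is impossible, since coordinate projections are uniformly bounded.
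\end{proof}

\section{Proof of Theorem \ref{blocks}}

We find the cuts with a perturbation determinant. This device goes back to Markus and Matsaev; see \cite{Mar} and, for local subordination, \cite{Sh2}. We need the following standard facts about the regularized determinant of a Hilbert--Schmidt operator $K$ \cite[Ch.~XI, \S\S6, 9]{DS}. The number ${\det}_2(I-K)=\prod(1-\lambda_j(K))e^{\lambda_j(K)}$ depends analytically on $K$. It vanishes exactly when $I-K$ is not invertible, and
\begin{equation}\label{carleman}
|{\det}_2(I-K)|\le e^{\|K\|_2^2/2},\qquad|{\det}_2(I-K)|\,\|(I-K)^{-1}\|\le e^{(1+\|K\|_2^2)/2}.
\end{equation}
The second bound is Carleman's inequality. If $\|K\|_2<1$, the series $\log{\det}_2(I-K)=-\sum_{l\ge2}\operatorname{tr}(K^l)/l$ gives
\begin{equation}\label{lower}
|{\det}_2(I-K)|\ge1-\|K\|_2 .
\end{equation}
Since the spectrum of $T$ is now simple, $\|BR^0(z)\|_2^2\le\Phi(z)$.

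\begin{lemma}\label{findcut}
Let $0<q<1$, $d=t_{n+p}-t_n$ and $\Phi(t_n+ipd)\le q^2$. Then for each $B\in\cB(\omega)$ the interval $(t_n,t_{n+p})$ contains an $(M,N)$-cut, where $M$ and $N$ depend only on $p$ and $q$.
\end{lemma}

\begin{proof}
One of the gaps in $[t_n,t_{n+p}]$ has length at least $d/p$. Let $c$ be its midpoint and put $\eta=d/(4p)$. In the strip $|\Re z-c|<\eta$ we have $|z-t_m|\ge\eta$ for all $m$. Hence
\[
|t_n+ipd-t_m|\le|z-t_m|+(p+1)d\le(2p+1)^2|z-t_m| .
\]
So $\Phi\le M^2$ in the strip, with $M=(2p+1)^2$. Choose $a\ge p$ so that $q_1=(1+1/a)q<1$. If $z=x+iy$ is in the strip and $|y|\ge ad$, then $|t_n+iy-t_m|\le(1+1/a)|z-t_m|$, and so $\Phi(z)\le q_1^2$.

Put $D(\zeta)={\det}_2(I-BR^0(c+\eta\zeta))$. By \eqref{carleman} and \eqref{lower}, $D$ belongs to the class of functions analytic in $|\Re\zeta|<1$ which satisfy
\[
|D|\le e^{M^2/2},\qquad|D(\zeta)|\ge1-q_1\quad\text{for }|\Im\zeta|\ge4pa .
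\]
This class depends only on $p$ and $q$. By Montel's theorem it is compact for locally uniform convergence. Each member has isolated zeros, so it has no zeros on some segment $\Re\zeta=\xi$, $|\Im\zeta|\le4pa$. All members in a neighborhood of it are uniformly bounded below on the same segment. By compactness there is $\gamma=\gamma(p,q)>0$ such that every member satisfies $|D|\ge\gamma$ on some whole vertical line. On the corresponding line in the $z$-plane, \eqref{carleman} gives $\|G(z)\|\le N:=\gamma^{-1}e^{(1+M^2)/2}$.
\end{proof}

\begin{proof}[Proof of part {\rm(a)}]
Apply Lemma \ref{findcut} with $n=n_0+jp$, $j\ge1$, where $n_0$ is large. We get $(M,N)$-cuts $x_j$ with at most $2p$ eigenvalues of $T$ between neighbors. Proposition \ref{cuts} gives a Riesz system, and \eqref{col} gives
\[
\|Q(x_j)-Q^0(x_j)\|_2^2\le C^2M^2 .
\]
If $Q,Q'$ are projections of finite rank, then $Q-Q'$ is the identity on $\ran Q\cap\ker Q'$. This subspace has dimension at least $\dim Q-\dim Q'$, so $\dim Q-\dim Q'\le\|Q-Q'\|_2^2$. Hence $|\dim Q(x_j)-\dim Q^0(x_j)|\le C^2M^2$, and
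\[
\dim P_j\le2p+2C^2M^2,\qquad j\ge2 .
\]
The projection $P_1$ has finite rank because $R(z)$ is compact.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Fix integers $J\ge2$ and $n_0$. We will construct a block $(F,w,u)$ with $F\subset(n_0,\infty)$ and a set $\Lambda\subset F$ of $J$ indices on which $w$ vanishes. Thus $L_F(s)\phi_j=t_j\phi_j$ for $j\in\Lambda$. For all $s$ close to $1$ the block will have the following property.
\begin{quote}
$(*)$ If the eigenvalues of $L_F(s)$ are simple, and $P$ is a spectral projection of $L_F(s)$ with $P\phi_j=\phi_j$ and $P\phi_{j'}=0$ for some $j,j'\in\Lambda$, then $\|P\|>J$.
\end{quote}
Take a large $p\ge\max(2J,16)$, put $\eps=p^{-1/2}$, and let $1\le1/s\le1+\eps$. Since \eqref{critp} fails, we can discard the first $n_0$ terms and a tail of the series as before. This gives $n$ and a finite set $F\subset(n_0,\infty)$, containing $n,\dots,n+p$, such that
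\begin{equation}\label{window}
\sum_{m\in F}\frac{\omega_m^2}{(t_m-t_n)^2+p^2d^2}\ge1-\eps,\qquad d=t_{n+p}-t_n .
\end{equation}
Put
\[
F'=\{m\in F:|t_m-t_n|\le d/\eps\},\qquad F''=F\setminus F',\qquad\mu=\sum_{m\in F'}\omega_m^2 .
\]
The set $F'$ contains $n,\dots,n+p$.

\emph{Case 1: $\mu\ge d^2/\eps^3$.} Since $p\ge2J$, there is a set $\Lambda\subset\{n,\dots,n+p\}$ of $J$ indices with $\sum_{j\in\Lambda}\omega_j^2\le\mu/2$. Put
\[
w=\sum_{m\in F'\setminus\Lambda}\omega_m\phi_m,\qquad u=J^{-1/2}\sum_{j\in\Lambda}\phi_j .
\]
The eigenvalues of $L_F(s)$ are the $t_m$, $m\in F$. For $m\in F'\setminus\Lambda$ the eigenvector is
\[
\phi_m+\frac{s\omega_m}{\sqrt J}\sum_{j\in\Lambda}\frac{\phi_j}{t_m-t_j}.
\]
Let $P$ multiply the eigenvector for $t_m$ by $\sigma_m\in\{0,1\}$. Then
\[
\langle P\phi_m,\phi_j\rangle=\frac{s\omega_m}{\sqrt J}\,\frac{\sigma_m-\sigma_j}{t_m-t_j},\qquad m\in F'\setminus\Lambda,\quad j\in\Lambda .
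\]
Here $|t_m-t_j|\le2d/\eps$. If $\sigma_j\ne\sigma_{j'}$, every $\sigma_m$ differs from one of them. Hence
\[
2\|P\|^2\ge\|P^*\phi_j\|^2+\|P^*\phi_{j'}\|^2\ge\frac{s^2}J\cdot\frac{\mu/2}{(2d/\eps)^2}\ge\frac{s^2}{8J\eps}.
\]
This gives $(*)$ when $p$ is large in terms of $J$.

\emph{Case 2: $\mu<d^2/\eps^3$.} The indices in $F'$ contribute at most $\mu/(pd)^2<\eps$ to \eqref{window}. So $\sum_{m\in F''}\omega_m^2/(t_m-t_n)^2\ge1-2\eps$. Let $\Lambda=\{n,\dots,n+J-1\}$ and
\[
w=\theta\sum_{m\in F''}\omega_m\phi_m,\qquad g_j=\sum_{m\in F''}\frac{w_m}{t_j-t_m}\phi_m,\quad j\in\Lambda,
\]
with $\theta\in(0,1]$ chosen so that $\|g_n\|^2=1-2\eps$. Then
\[
u=g_n+\sqrt{2\eps/J}\,\sum_{j\in\Lambda}\phi_j
\]
is a unit vector. The ratio of a coordinate of $g_j$ to the same coordinate of $g_n$ lies between $1/(1+\eps)$ and $1/(1-\eps)$. Therefore
\[
\|g_j-g_n\|\le2\eps,\qquad1-3\eps\le\langle g_j,g_n\rangle\le1 .
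\]
Put
\[
\chi_j=g_j+\sqrt{\frac J{2\eps}}\,\Big(\frac1s-\langle g_j,g_n\rangle\Big)\phi_j .
\]
Then $(t_j-T)\chi_j=w$ and $s\langle\chi_j,u\rangle=1$, so $L_F(s)^*\chi_j=t_j\chi_j$. Also
\[
\|\chi_j-g_n\|\le\tau:=2\eps+3\sqrt{J\eps}.
\]
For $P$ as in $(*)$ we have $P^*(\chi_j-\chi_{j'})=\chi_j$. Hence $\|P\|\ge(\sqrt{1-2\eps}-\tau)/(2\tau)$. Again $(*)$ holds when $p$ is large in terms of $J$.

Now take such blocks for $J=2,3,\dots$, with disjoint sets $F$, and define $B$ by Lemma \ref{glue} and \eqref{B}. All eigenvalues of $L$ are then algebraically simple. Let $\{P_k\}$ be a Riesz system commuting with $R(z)$, and let $J\ge\sup_k\|P_k\|$. Each $P_k$ multiplies every eigenvector of $L$ by $0$ or $1$, so it restricts to a spectral projection of the $J$-th block. Since $\sum P_k=I$, some $P_k$ fixes one of the vectors $\phi_j$, $j\in\Lambda$. By $(*)$ it fixes all of them, and $\dim P_k\ge J$. As $J$ can be arbitrarily large, the dimensions are unbounded.
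\end{proof}

\section{Proof of Theorem \ref{power}}

\begin{proof}
After scaling we may assume $\kappa=1$. In parts (a) and (c) choose $c>c(B)$, with $c<1/\pi$ in part (a), and put $\omega_k=\max(\|BP_k^0\|,ck^{\alpha-1})$. In part (b) put $c=1/\pi$ and $\omega_k=ck^{\alpha-1}$. In every case $\omega_k=ck^{\alpha-1}$ for large $k$. Put $p_0=1$ in parts (a) and (b), and write $\mu_{mn}=\min(m^{\alpha-1},n^{\alpha-1})$. Then
\begin{equation}\label{gaps}
|t_m-t_n|\ge\lfloor|m-n|/p_0\rfloor\,\mu_{mn}.
\end{equation}
So there is $\gamma>0$ such that, for large $m$,
\[
t_{2m}-t_m\ge\gamma m^\alpha,\qquad t_m-t_{\lceil m/2\rceil}\ge\gamma m^\alpha .
\]
In particular $t_m\ge\gamma m^\alpha$ for large $m$, and \eqref{sum} holds.

Let $t_n\le\Re z_n\le t_{n+1}$. By the last display, the terms of $\Phi(z_n)$ with $m<n/2$ or $m>2n$ are at most $(c/\gamma)^2m^{-2}$ for large $m$, uniformly in $n$. Each fixed term tends to $0$, because $t_n\to\infty$. By dominated convergence,
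\begin{equation}\label{middle}
\Phi(z_n)=c^2\sum_{n/2\le m\le2n}\frac{m^{2\alpha-2}}{|z_n-t_m|^2}+o(1).
\end{equation}
In this sum $m^{\alpha-1}/\mu_{mn}\le2^{|\alpha-1|}$, and this ratio tends to $1$ if $m-n$ is fixed.

(a) Take $z_n=t_n+n^{\alpha-1}/2$. Then $|z_n-t_m|\ge|m-n-\frac12|\,\mu_{mn}$. By \eqref{middle} and dominated convergence,
\[
\limsup_{n\to\infty}\Phi(z_n)\le c^2\sum_{l\in\mathbb Z}\frac1{(l-\frac12)^2}=\pi^2c^2<1 .
\]
So Theorem \ref{main}(a) applies.

(b) Write a point of the $n$-th gap as $x=t_n+sn^{\alpha-1}$, $0<s<1$. Fix $l_0$. For $|l|\le l_0$ we have $|x-t_{n+l}|\le(1+o(1))|l-s|\,n^{\alpha-1}$ as $n\to\infty$, uniformly in $s$. Hence
\[
\Phi(x)\ge\frac{1-o(1)}{\pi^2}\sum_{|l|\le l_0}\frac1{(l-s)^2}.
\]
The sum over all $l\in\mathbb Z$ equals $\pi^2/\sin^2\pi s\ge\pi^2$, and the omitted terms add up to $O(1/l_0)$, uniformly in $s$. Since $l_0$ is arbitrary, \eqref{crit} fails, and Theorem \ref{main}(b) applies.

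(c) Take $z_n=t_n+ip(t_{n+p}-t_n)$ with $p\ge p_0$. Then $\Im z_n\ge p\,\mu_{mn}$. By \eqref{gaps} and \eqref{middle},
\[
\limsup_{n\to\infty}\Phi(z_n)\le4^{|\alpha-1|}c^2\sum_{l\in\mathbb Z}\frac1{\lfloor|l|/p_0\rfloor^2+p^2}.
\]
This is less than $1$ for large $p$, and Theorem \ref{blocks}(a) applies.
\end{proof}

\section{Further remarks}

\subsection{}
The union of the spectra of $T+B$ over $B\in\cB(\omega)$ is $\Sp T\cup\{\Phi\ge1\}$. Indeed, if $\Phi(z)\ge1$, put
\[
u=\Phi(z)^{-1}\sum_m\overline{r_m(z)}\,\phi_m,\qquad Bf=\sum_m\omega_m\langle f,\phi_m\rangle u .
\]
Then $B\in\cB(\omega)$ and $BR^0(z)u=u$. So \eqref{crit} says that the components of this pseudospectrum eventually stay apart, even after a slight enlargement of $\omega$. For finite matrices and the operator norm, Alam and Bora \cite{AB} showed that the distance to a matrix with a multiple eigenvalue is the level at which two pseudospectral components first meet, and they constructed the perturbation at the meeting point. The blocks in the proof of Theorem \ref{main}(b) adapt this idea.

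\subsection{}
For an irregular spectrum it is not enough that $\omega_k$ be small compared with the two gaps next to $t_k$. Let the eigenvalues be $j+2^{-l}$, $1\le l\le j$, with weights $2^{-l}j^{-1/4}$. Each weight is at most $2j^{-1/4}$ times the distance from its eigenvalue to the rest of the spectrum. But $\Phi\ge j^{1/2}$ on the gap $(j+2^{-j},j+2^{1-j})$, $j\ge2$. So Theorem \ref{main}(b) applies.

\subsection{}\label{forms}
The test of Mityagin and Siegl \cite{MS2,MS3} assumes that $\|P_j^0BP_k^0\|\le\eta_j\eta_k$ in the sense of forms. Among its conditions is
\[
\sum_{j\ne n}\frac{\eta_j^2}{|t_n-t_j|}\to0,\qquad n\to\infty .
\]
It applies to singular perturbations, such as $\delta$-potentials, which are not $T$-bounded and are not treated here. On the other hand, it does not contain Theorem \ref{power}(a), even for $c(B)=0$. If $t_k=k$ and $B\phi_k=\phi_1/\sqrt{\log(k+1)}$, then necessarily $\eta_k^2\ge\eta_1^{-2}/\log(k+1)$, and the series above diverges.

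\subsection{}
Suppose that the spectrum of $T$ is simple and that \eqref{critp} holds with $\liminf$ in place of $\limsup$. Lemma \ref{findcut} and Proposition \ref{cuts} still give a Riesz system of finite-dimensional spectral projections for every $B\in\cB(\omega)$, now with no bound on the dimensions. We have not found a necessary and sufficient condition for this weaker property.

\begin{thebibliography}{99}

\bibitem{AM1} J. Adduci, B. Mityagin, Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis. Cent. Eur. J. Math. 10 (2012), 569--589. arXiv 0912.2722.

\bibitem{AM2} J. Adduci, B. Mityagin, Root system of a perturbation of a selfadjoint operator with discrete spectrum. Integral Equations Operator Theory 73 (2012), 153--175. Theorem numbers refer to arXiv 1104.0915.

\bibitem{AB} R. Alam, S. Bora, On sensitivity of eigenvalues and eigendecompositions of matrices. Linear Algebra Appl. 396 (2005), 273--301.

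\bibitem{DS} N. Dunford, J. T. Schwartz, Linear operators, Part II. Interscience, New York, 1963.

\bibitem{LM} J. L. Lewis, M. A. M. Murray, The method of layer potentials for the heat equation in time-varying domains. Mem. Amer. Math. Soc. 114 (1995), no. 545.

\bibitem{Mar} A. S. Markus, Introduction to the spectral theory of polynomial operator pencils. Amer. Math. Soc., Providence, 1988.

\bibitem{MS1} B. Mityagin, P. Siegl, Local form-subordination condition and Riesz basisness of root systems. J. Anal. Math. 139 (2019), 83--119.

\bibitem{MS2} B. Mityagin, P. Siegl, Local form subordination without a power decay and a criterion of Riesz basesness. Bol. Soc. Mat. Mex. 31 (2025), no. 3.

\bibitem{MS3} B. Mityagin, P. Siegl, Riesz property in the case of multiple eigenvalues. arXiv 2605.04659.

\bibitem{MoSh} A. K. Motovilov, A. A. Shkalikov, Unconditional bases of subspaces related to non-self-adjoint perturbations of self-adjoint operators. Eurasian Math. J. 8 (2017), no. 1, 119--127.

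\bibitem{Sh1} A. A. Shkalikov, On the basis property of root vectors of a perturbed self-adjoint operator. Proc. Steklov Inst. Math. 269 (2010), 284--298.

\bibitem{Sh2} A. A. Shkalikov, Eigenvalue asymptotics of perturbed self-adjoint operators. arXiv 1202.5204.

\bibitem{Sh3} A. A. Shkalikov, Perturbations of self-adjoint and normal operators with discrete spectrum. Russian Math. Surveys 71 (2016), no. 5, 907--964.

\end{thebibliography}
\end{document}
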